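# Full groups of Cantor actions: short proofs of the Ibarlucía–Melleray theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibarlucía and Melleray proved that the full group of a minimal action of a countable group on a Cantor space has no second countable Hausdorff Baire group topology. We give a short elementary proof of a stronger statement: its only Hausdorff Baire group topology is the discrete one. We also give short direct proofs of their theorems on non-Borelness and topological simplicity. The non-Borelness proof works for every countable acting group and shows that the full group is complete coanalytic.

## 1. Introduction

Let a countable group Γ act by homeomorphisms on a Cantor space $X$. The *full group* of the action is
$$G=\{g\in\operatorname{Homeo}(X): gx\in\Gamma x\text{ for all }x\in X\}.$$
When the action is generated by one homeomorphism φ, we also write $G=[\varphi]$. The action is *minimal* if every orbit is dense. Minimal actions satisfy the following condition.

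$(*)$ *Every nonempty open set contains two distinct points of the same orbit.*

### Previous results

Ibarlucía and Melleray [IM] proved three theorems. The first is their main theorem, answering the question that motivated their paper.

- **(A)** Under $(*)$, every Hausdorff Baire group topology on $G$ extends the topology of pointwise convergence for the discrete topology on $X$. Equivalently, all point stabilizers are open. No such topology is second countable.
- **(B)** If φ is minimal, then $[\varphi]$ is a coanalytic non-Borel subset of $\operatorname{Homeo}(X)$.
- **(C)** If φ is minimal, then $[\varphi]$ and its closure in $\operatorname{Homeo}(X)$ are topologically simple.

They left open whether (B) holds for minimal actions of arbitrary countable groups [IM, end of §4]. I know of no simpler proofs of these results in the later literature, and of no earlier answer to that question.

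### Results of this paper

**Theorem 1.** *Assume $(*)$, and let τ be a Hausdorff Baire group topology on $G$.*

1. *$G$ has a τ-open subgroup of uncountable index. So τ is not separable, and in particular not second countable.*
2. *If the action is minimal, then τ is discrete.*
3. *Every point stabilizer is τ-open, whether or not the action is minimal.*

**Theorem 2.** *Assume $(*)$. Then $G$ is a complete coanalytic subset of $\operatorname{Homeo}(X)$. In particular it is not Borel.*

**Theorem 3.** *Let φ be minimal. Every nontrivial closed subgroup of $\operatorname{Homeo}(X)$ normalized by $[\varphi]$ contains $[\varphi]$. Hence every group between $[\varphi]$ and its closure is topologically simple.*

These theorems contain (A), (B) and (C). The new statements are Theorem 1(1), Theorem 1(2) and Theorem 2. The last of these answers the question above. For Theorem 3 the contribution is the proof.

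### What is simpler

The proof of (A) in [IM] applies the automatic continuity theorem for Borel homomorphisms twice. It then uses a Lindelöf argument on the set of recurrent points, and constructs an element that fixes one given point while moving every point of a given countable set.

We replace these steps with one observation: **$G$ is covered by countably many cosets of pointwise stabilizers of nonempty clopen sets.** These stabilizers are centralizers, hence closed, so one of them is open. For minimal actions, this gives all of (A) in a few lines. One further short argument handles point stabilizers of non-minimal actions.

The proof of (B) in [IM] uses an ordinal rank, the boundedness theorem, invariant measures, the Glasner–Weiss comparison lemma and a transfinite construction. We use a single nested family of clopen sets.

The proof of (C) in [IM] uses two theorems of Bezuglyi–Medynets [BM], a change of φ within its orbit equivalence class, and the Grigorchuk–Medynets approximation by elements of finite order [GM]. We use only the elementary comparison lemma of Glasner and Weiss, and we include its proof.

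No result of [IM] is assumed. Apart from basic topology and measure theory, the only outside input is the classical completeness of the set of well-founded trees, used in Theorem 2.

### Credit for ideas

Lemma 4(b) is in [IM, §3], and the use of centralizers to obtain closed sets goes back at least to Kallman [Ka]. Baire category obstructions to Polish topologies on other transformation groups appear in [R, CK, LM]. The argument that a $G_\delta$ subgroup equals its closure is classical; see [M, Chapter 1]. In §5, the double commutator trick is Higman's [H], and the use of 3-cycles is standard for full groups; see [BM, N].

## 2. Notation and one lemma

Assume $(*)$ throughout. Fix a compatible metric $d$ on $X$. The usual Polish topology of $\operatorname{Homeo}(X)$ is given by the complete metric
$$D(f,g)=\max_x d(fx,gx)+\max_x d(f^{-1}x,g^{-1}x).$$

The space $X$ has countably many clopen sets. For a clopen set $U$, put
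$$G_U=\{g\in G: g=\mathrm{id}\text{ outside }U\},\qquad F_U=\{g\in G: g=\mathrm{id}\text{ on }U\}.$$
For $g\in G$ we have $gG_Ug^{-1}=G_{gU}$ and $gF_Ug^{-1}=F_{gU}$.

Suppose that $f\in G$, that $A$ is clopen, and that $fA\cap A=\emptyset$. The *swap* $\sigma(f,A)\in G$ is equal to $f$ on $A$, to $f^{-1}$ on $fA$, and to the identity elsewhere.

If $x\ne\gamma x$ both lie in $U$, then $\sigma(\gamma,A)\in G_U$ for a small enough clopen neighbourhood $A$ of $x$. So $(*)$ gives $G_U\neq\{1\}$ for every nonempty clopen $U$.

**Lemma 4.** *Let $U$ be a nonempty clopen set.*

*(a) $G_U$ is uncountable.*

*(b) $F_U$ is the centralizer of $G_U$ in $G$. Hence it is closed in every Hausdorff group topology on $G$.*

*Proof.* (a) Choose disjoint nonempty clopen sets $V_n\subseteq U$ with diameters tending to $0$, and elements $1\ne h_n\in G_{V_n}$. For $S\subseteq\mathbb N$, let $h_S$ equal $h_n$ on $V_n$ for each $n\in S$, and the identity elsewhere. This bijection is the uniform limit of the continuous maps $h_{S\cap[0,n]}$, so it is a homeomorphism. The maps $h_S$ are distinct elements of $G_U$.

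(b) Elements of $F_U$ and $G_U$ have disjoint supports, so they commute. If $g\in G\setminus F_U$, choose a nonempty clopen $V\subseteq U$ with $gV\cap V=\emptyset$, and take $1\ne h\in G_V$. Then $ghg^{-1}\in G_{gV}$, so $ghg^{-1}\ne h$. ∎

## 3. Proof of Theorem 1

In this section $G$ carries the topology τ.

Let $g\in G$. The closed sets $\{x:gx=\gamma x\}$, for $\gamma\in\Gamma$, cover $X$. By Baire's theorem, one of them contains a nonempty clopen set $U$, and then $g\in\gamma F_U$. Thus
$$G=\bigcup\{\gamma F_U:\ \gamma\in\Gamma,\ U\text{ nonempty clopen}\}.$$
By Lemma 4(b), this is a countable union of closed sets. Since $G$ is Baire, some $F_U$ with $U\neq\emptyset$ has nonempty interior. Being a subgroup, this $F_U$ is open.

**(1)** Since $G_U\cap F_U=\{1\}$ and $G_U$ is uncountable, $F_U$ has uncountable index. Its cosets are uncountably many disjoint nonempty open sets.

**(2)** By minimality and compactness, $X=\gamma_1U\cup\dots\cup\gamma_nU$ for some $\gamma_i\in\Gamma$. Hence
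$$\{1\}=\bigcap_{i=1}^n\gamma_iF_U\gamma_i^{-1}$$
is open. This completes the proof for minimal actions.

**(3)** Fix $x\in X$ and let $H$ be its stabilizer. For clopen $V$, we have $G_{gV}\subseteq F_V$ exactly when $gV\cap V=\emptyset$, because otherwise $G_{gV\cap V}\ne\{1\}$. Therefore
$$C_V:=\{g:gV\cap V=\emptyset\}=\bigcap_{h\in G_V}\{g:ghg^{-1}\in F_V\}$$
is closed. Since $G\setminus H=\bigcup_{V\ni x}C_V$, the subgroup $H$ is $G_\delta$.

The orbit of $x$ is countable, so $H$ has countable index. Its closure $K$ is then a closed subgroup of countable index in a Baire group. So $K$ is open, and hence Baire. For $k\in K$, the sets $H$ and $kH$ are dense $G_\delta$ subsets of $K$. They therefore meet, which gives $k\in H$. Thus $H=K$ is open. ∎

*Remark.* Minimality cannot be dropped from (2). Let $X$ be the one-point compactification of a disjoint union of Cantor spaces $X_0,X_1,\dots$, and let φ act minimally on each $X_n$. Then $[\varphi]=\prod_n[\varphi|_{X_n}]$. The product of the discrete topologies is a nondiscrete, completely metrizable group topology on it.

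## 4. Proof of Theorem 2

The complement of $G$ in $\operatorname{Homeo}(X)$ is the projection of the $G_\delta$ set $\{(g,x):gx\ne\gamma x\text{ for all }\gamma\}$. So $G$ is coanalytic.

A *tree* is a nonempty subset of $\mathbb N^{<\mathbb N}$ closed under taking initial segments. The trees form a closed subspace of $2^{\mathbb N^{<\mathbb N}}$. A tree is *well-founded* if it has no infinite branch. The set of well-founded trees is complete coanalytic [Ke, Theorem 27.1].

It therefore suffices to find a continuous map $T\mapsto g_T\in\operatorname{Homeo}(X)$ such that $g_T\in G$ if and only if $T$ is well-founded. We attach an element of small support to each node, and multiply these elements over $T$.

### Construction

Write $\Gamma=\{\gamma_0,\gamma_1,\dots\}$. List $\mathbb N^{<\mathbb N}$ without repetition as $s_0=\emptyset,s_1,s_2,\dots$, with each sequence after its proper initial segments.

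We choose nonempty clopen sets $U_s\subseteq V_s$ and elements $h_s\in G_{V_s}$, with $V_\emptyset=X$. Write
$$p_s=h_{s|0}\,h_{s|1}\cdots h_s$$
for the product along the initial segments of $s$. We require three properties.

- **(i)** The sets $V_t$, for $t$ a child of $s$, are pairwise disjoint subsets of $U_s$.
- **(ii)** $p_sU_s\cap\gamma_{|s|}U_s=\emptyset$.
- **(iii)** For $n\ge1$, we have $\operatorname{diam}(qV_{s_n})\le2^{-n}$ for each of the finitely many products $q=h_{s_0}^{e_0}\cdots h_{s_{n-1}}^{e_{n-1}}$ with $e_i\in\{0,1\}$.

At step $n$, let $t=s_n$. If $n=0$, put $V_t=X$ and $p=1$. Otherwise let $s$ be the parent of $t$, and put $p=p_s$. Take for $V_t$ a nonempty proper clopen subset of the part of $U_s$ not yet assigned to children of $s$, small enough for (iii). Since we always take proper subsets, the unassigned part remains nonempty and clopen.

Now pick $1\ne h\in G_{V_t}$. The maps $p$ and $ph$ differ at some $x\in V_t$, so at least one of them differs from $\gamma_{|t|}$ at $x$. Choose $h_t\in\{1,h\}$ so that $p_t=ph_t$ does. A small clopen neighbourhood $U_t\subseteq V_t$ of $x$ then satisfies (ii).

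### The map $T\mapsto g_T$

Given a tree $T$, let $q_n$ be the product, in increasing order of $k$, of the $h_{s_k}$ with $k\le n$ and $s_k\in T$. By (iii),
$$D(q_n,q_{n-1})\le\operatorname{diam}(q_{n-1}V_{s_n})+\operatorname{diam}(V_{s_n})\le2^{1-n}.$$
So $q_n$ converges to a homeomorphism $g_T$, uniformly in $T$. Each $q_n$ is a locally constant function of $T$. Hence $T\mapsto g_T$ is continuous.

By (i), for each $x$ the nodes $s$ with $x\in V_s$ form a chain. We claim that
$$q_nx=p_sx,\quad\text{where $s$ is the longest node of }T\cap\{s_0,\dots,s_n\}\text{ with }x\in V_s.\tag{†}$$
This is clear for $n=0$. In passing from $n-1$ to $n$, neither side changes unless $t=s_n$ belongs to $T$ and $x\in V_t$. In that case $t$ is the longest node for $x$. Also $h_tx\in V_t$, so the longest earlier node for $h_tx$ is the parent $s$ of $t$. By induction,
$$q_nx=q_{n-1}h_tx=p_sh_tx=p_tx.$$
This proves (†).

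### Verification

Suppose $T$ is well-founded. For every $x$, the chain $\{s\in T:x\in V_s\}$ is finite. If $s$ is its longest node, then (†) gives $g_Tx=p_sx\in\Gamma x$. Hence $g_T\in G$.

Suppose $T$ has an infinite branch $b$. By compactness, there is a point $x\in\bigcap_mU_{b|m}$. If $t$ is a child of $s$, then
$$p_tU_t\subseteq p_tV_t=p_sV_t\subseteq p_sU_s.$$
So the closed sets $p_{b|m}U_{b|m}$ decrease with $m$. By (†), each of them contains $q_nx$ for all large $n$, and therefore contains $g_Tx$. By (ii), $g_Tx\ne\gamma_mx$ for every $m$. Hence $g_T\notin G$. ∎

## 5. Proof of Theorem 3

Let φ be minimal and let $G=[\varphi]$. Every statement involving μ below is meant for all φ-invariant Borel probability measures μ. Each $g\in G$ preserves μ, as one sees by partitioning $X$ into the sets $\{x:gx=\varphi^jx\}$.

**Lemma 5** (Glasner–Weiss [GW, Lemma 2.5]). *If $A,B$ are clopen and $\mu(A)<\mu(B)$, then $kA\subseteq B$ for some $k\in G$.*

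*Proof.* There is an $L$ such that every orbit segment of length at least $L$ has more points in $B$ than in $A$. Otherwise, take the uniform measures on longer and longer segments where this fails. A weak\* limit point ν of these would be invariant and satisfy $\nu(A)\ge\nu(B)$.

Since φ has no periodic points, there is a nonempty clopen $Y$ with $Y,\varphi Y,\dots,\varphi^{L-1}Y$ disjoint. Cut every orbit just before each visit to $Y$. The resulting segments have length at least $L$. Their lengths are bounded, by minimality and compactness.

In each segment, exchange the $j$-th point of $A\setminus B$ with the $j$-th point of $B\setminus A$, whenever the former exists. Fix all other points. The resulting bijection $k$ is locally a power of φ, so $k\in G$, and $kA\subseteq B$. ∎

Let $N\neq\{1\}$ be a closed subgroup of $\operatorname{Homeo}(X)$ normalized by $G$. Write $[a,b]=aba^{-1}b^{-1}$.

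**Step 1: commutators of small support lie in $N$.** Choose $n\in N$ and a nonempty clopen $U$ with $nU\cap U=\emptyset$. Let $a,b\in G_U$. The element $[a,n]\in N$ is the product of $a$ and $na^{-1}n^{-1}$. The second factor is supported in $nU$, so it commutes with $b$. Hence $[a,b]=[[a,n],b]\in N$. Conjugating by means of Lemma 5, we obtain
$$[G_E,G_E]\subseteq N\quad\text{for every clopen }E\text{ with }\mu(E)<\mu(U).\tag{‡}$$

**Step 2: $G\subseteq NG_V$ for every nonempty clopen $V\subseteq U$.** Some finite number $m$ of translates of $V$ cover $X$, so $\mu(V)\ge1/m$. Every point has a clopen neighbourhood with $4m+1$ disjoint translates. We can therefore partition $X\setminus V$ into clopen sets $A_1,\dots,A_r$ with $4\mu(A_i)<\mu(V)$.

Suppose $f\in G$ fixes $Z=A_1\cup\dots\cup A_{i-1}$ pointwise, and put $A=A_i$. It suffices to find an element of $N\cap G$ that agrees with $f$ on $Z\cup A$. We can then multiply $f$ on the left by its inverse and pass to the next $i$.

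Since $\mu(fA)=\mu(A)$, Lemma 5 gives $u,v\in G$ with
$$B:=uA\subseteq V\setminus(A\cup fA),\qquad C:=vB\subseteq V\setminus(A\cup fA\cup B).$$
Consider the swaps
$$a=\sigma(u^{-1},B),\qquad b=\sigma(fu^{-1},B),\qquad c=\sigma(v,B),$$
which exchange $B$ with $A$, $fA$ and $C$ respectively. All three are supported in $E=A\cup fA\cup B\cup C$. This set is disjoint from $Z$, and $\mu(E)\le4\mu(A)<\mu(U)$. For $x\in A$ we have $bax=bux=fx$. So $ba$ agrees with $f$ on $Z\cup A$.

The sets $A,B,C$ are pairwise disjoint, so $(ca)^3=1$. Likewise $fA,B,C$ are pairwise disjoint, so $(bc)^3=1$. Since $a,b,c$ are involutions, (‡) gives
$$ba=(bc)(ca)=[c,b]\,[a,c]\in N,$$
as required.

**Step 3: shrink $V$.** Let $g\in G$. By Step 2, $gh^{-1}\in N$ for some $h\in G_V$, and $D(h,1)\le2\operatorname{diam}V$. Letting $\operatorname{diam}V\to0$ gives $g\in N$, since $N$ is closed. Thus $G\subseteq N$.

Finally, let $G\le H\le\overline G$, and let $M$ be a nontrivial closed normal subgroup of $H$. Its closure $\overline M$ in $\operatorname{Homeo}(X)$ is normalized by $G$, so it contains $G$ and hence $\overline G$. Therefore $M=\overline M\cap H=H$. ∎

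## References

[BM] S. Bezuglyi, K. Medynets, *Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems*, Colloq. Math. 110 (2008), 409–429.

[CK] M. P. Cohen, R. R. Kallman, *$\mathrm{PL}_+(I)$ is not a Polish group*, arXiv:1407.7910.

[GM] R. Grigorchuk, K. Medynets, *On algebraic properties of topological full groups*, arXiv:1105.0719.

[GW] E. Glasner, B. Weiss, *Weak orbit equivalence of Cantor minimal systems*, Internat. J. Math. 6 (1995), 559–579.

[H] G. Higman, *On infinite simple permutation groups*, Publ. Math. Debrecen 3 (1954), 221–226.

[IM] T. Ibarlucía, J. Melleray, *Full groups of minimal homeomorphisms and Baire category methods*, Ergodic Theory Dynam. Systems 36 (2016), 550–573; arXiv:1309.3114.

[Ka] R. R. Kallman, *Uniqueness results for homeomorphism groups*, Trans. Amer. Math. Soc. 295 (1986), 389–396.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Graduate Texts in Mathematics 156, Springer, 1995.

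[LM] F. Le Maître, *Polish topologies on groups of non-singular transformations*, arXiv:2110.07289.

[M] J. Melleray, *Some aspects of topological dynamics of Polish groups (with an introduction to descriptive set theory)*, arXiv:2602.23799.

[N] V. Nekrashevych, *Simple groups of dynamical origin*, arXiv:1511.08241.

[R] C. Rosendal, *On the non-existence of certain group topologies*, Fund. Math. 187 (2005), 213–228.
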